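\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\whw}{\widehat{\omega}}
\newcommand{\whg}{\widehat{g}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Volterra-type operators into $H^\infty$]{A direct approach to Volterra-type operators from weighted Dirichlet spaces to $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pel\'aez, R\"atty\"a and Wu determined the upper doubling weights $\om$ for which some non-constant symbol $g$ induces a bounded, or compact, Volterra-type operator $T_g:D^p_\om\to H^\infty$. They also gave criteria for symbols with non-negative Maclaurin coefficients. We prove these results from the Fej\'er--Riesz inequality, one family of test functions and an average over rotations, without duality, Carleson embedding theorems or decomposition norms. The coefficient criteria stated for $p=1$ need a correction, which we supply.
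\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\Hol$ for the analytic functions on the unit disc $\D$, and $\whg(n)$ for the Maclaurin coefficients of $g\in\Hol$. The Volterra-type operator with symbol $g$ is
$$
T_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\quad z\in\D.
$$
Its theory on Hardy and Bergman spaces goes back to \cite{AC,AS,Pom}. Less is known when the target is $H^\infty$, see \cite{AJS,CPPR,SSV}. In \cite{CPPR} boundedness was reduced to a uniform estimate for a family of kernels in the dual of the domain. Pel\'aez, R\"atty\"a and Wu carried out that estimate first for Hardy and related spaces \cite{PRW21}, and then for weighted Dirichlet spaces \cite{PRW22}. This note gives a short proof of the main results of the latter paper, which is always cited in its arXiv version of November 2022.

A radial weight is a non-negative $\om\in L^1([0,1))$ whose tail $\whw(r)=\int_r^1\om(s)\,ds$ is positive for all $r<1$. It is upper doubling, written $\om\in\DD$, if $\whw(r)\le C\whw(\frac{1+r}2)$ for some $C$ and all $0\le r<1$. For $0<p<\infty$, the Bergman space $A^p_\om$ and the Dirichlet space $D^p_\om$ are the subspaces of $\Hol$ given by the (quasi)norms
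$$
\|F\|_{A^p_\om}^p=\int_\D|F(z)|^p\om(|z|)\,dA(z),\qquad
\|f\|_{D^p_\om}^p=\|f'\|_{A^p_\om}^p+|f(0)|^p,
$$
where $dA=dx\,dy/\pi$. The choice $p=1$, $\om\equiv1$ gives the space $D^1_0$. The sets of symbols $g$ for which $T_g:X\to H^\infty$ is bounded, respectively compact, are denoted by $T(X,H^\infty)$ and $T_c(X,H^\infty)$.

The first two results are \cite[Theorems~1 and~2]{PRW22}. In them $I$ is the identity map.

\begin{theorem}\label{T1}
For $0<p\le1$ and $\om\in\DD$, the following are equivalent:
\begin{itemize}
\item[(i)] every $g\in T(D^p_\om,H^\infty)$ is constant;
\item[(ii)] $\displaystyle\sup_{0\le r<1}\frac{(1-r)^{2-\frac1p}}{\whw(r)^{\frac1p}}=\infty$;
\item[(iii)] $I:D^p_\om\to D^1_0$ is not bounded.
\end{itemize}
So are the following:
\begin{itemize}
\item[(i$'$)] every $g\in T_c(D^p_\om,H^\infty)$ is constant;
\item[(ii$'$)] $\displaystyle\limsup_{r\to1^-}\frac{(1-r)^{2-\frac1p}}{\whw(r)^{\frac1p}}>0$;
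\item[(iii$'$)] $I:D^p_\om\to D^1_0$ is not compact.
\end{itemize}
\end{theorem}

The introduction of \cite{PRW22} has a supremum in (ii$'$). This is a misprint, and the upper limit appears in Sections~4 and~5 there.

\begin{theorem}\label{T2}
Let $1<p<\infty$ and $\om\in\DD$. Each of the sets $T(D^p_\om,H^\infty)$ and $T_c(D^p_\om,H^\infty)$ reduces to the constants precisely when
$$
\int_0^1\frac{(1-r)^{p'}}{\whw(r)^{p'-1}}\,dr=\infty.
$$
\end{theorem}

The proofs in \cite{PRW22} use a different description of the dual of $D^p_\om$ in each of the ranges $p<1$, $p=1$ and $p>1$, together with Carleson embedding theorems and decomposition norms. We argue instead as follows. Averaging over rotations replaces any non-constant symbol by a monomial. Monomials have non-negative coefficients, and for such symbols $T_g$ is controlled by one integral along a radius. Theorems~\ref{T1} and~\ref{T2} thus follow from the next result.

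For $g\in H^\infty$ with non-negative coefficients, the series $g(1)=\sum\whg(n)$ converges, and we put
$$
\vp(t)=g(1)-g(t),\qquad
\mu_k=\sum_{n=1}^\infty\frac{n\whg(n)}{n+k},\qquad
\om_k=\int_0^1r^k\om(r)\,dr.
$$

\begin{theorem}\label{T3}
Let $\om\in\DD$, and let $g\in H^\infty$ have non-negative Maclaurin coefficients.
\begin{itemize}
\item[(i)] Let $0<p\le1$, and set
$$
Q(t)=\frac{\vp(t)(1-t)^{1-\frac1p}}{\whw(t)^{\frac1p}},\qquad
S(r)=(1-r)\sum_{k=0}^\infty\frac{(k+1)^{\frac1p-1}\mu_k}{\om_k^{1/p}}\,r^k.
$$
Then $\|T_g\|_{D^p_\om\to H^\infty}\asymp\sup_{[0,1)}Q\asymp\sup_{[0,1)}S$. Compactness is equivalent to $\lim_{t\to1^-}Q(t)=0$, and also to $\lim_{r\to1^-}S(r)=0$.
\item[(ii)] Let $1<p<\infty$. Then
$$
\|T_g\|_{D^p_\om\to H^\infty}^{p'}
\asymp\int_0^1\frac{\vp(t)^{p'}}{\whw(t)^{p'-1}}\,dt
\asymp\sum_{k=0}^\infty\frac{\mu_k^{p'}}{(k+1)^2\om_k^{p'-1}},
$$
and $T_g$ is compact as soon as it is bounded.
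\end{itemize}
\end{theorem}

For $p\ne1$, the series conditions are those of \cite[Theorem~3(i),(iii)]{PRW22}. For $p=1$, Theorem~\ref{T3} gives $\|T_g\|\asymp\sup_k\mu_k/\om_k$, whereas \cite[Theorem~3(ii)]{PRW22} states criteria involving a double series. As printed, those criteria do not hold on all of $\DD$. Section~\ref{S6} gives counterexamples and proves the corrected version.

The individual tools are known. Inequality \eqref{radial} below is in \cite{PR}, even with the maximum modulus on the left. The isolation of one coefficient of $g$ by integration over a circle occurs, inside dual norms, in \cite[Theorem~2.5(vi)]{CPPR} and \cite{PRW22}; we apply it to the operator itself. The factorization of $T_g$ through $D^1_0$ is from \cite{PRW22}. Our test functions are standard kernels, compare \cite[Lemma~2.1]{Pel}. Their superpositions are a higher order variant of the Hilbert operator studied in \cite{PR}, and we estimate them by the classical argument for homogeneous kernels \cite[Theorem~319]{HLP}.

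As for notation, $\T$ is the unit circle, $p'=p/(p-1)$, $m_n(z)=z^n$, and $M_p^p(r,F)=\frac1{2\pi}\int_0^{2\pi}|F(re^{i\theta})|^p\,d\theta$. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $p$ and $\om$. An unbounded operator has norm $\infty$.

\section{Basic results}

From now on $\om\in\DD$. We use the fact that $M_p(r,F)$ is non-decreasing in $r$, and two classical inequalities. The first is the Fej\'er--Riesz inequality; see \cite[Theorem~3.13 and p.~36]{D} for both.

\begin{letterlemma}\label{LA}
If $0<p<\infty$ and $h\in H^p$, then
$$
\int_0^1|h(t)|^p\,dt\le\pi\|h\|_{H^p}^p
\qquad\text{and}\qquad
(1-|z|)|h(z)|^p\le2\|h\|_{H^p}^p,\quad z\in\D.
$$
\end{letterlemma}

\begin{lemma}\label{Lupper}
If $0<p<\infty$ and $F\in A^p_\om$, then
\begin{align}
\int_0^1|F(t\xi)|^p\,\whw(t)\,dt&\lesssim\|F\|_{A^p_\om}^p,\quad\xi\in\T,\label{radial}\\
|F(z)|^p(1-|z|)\,\whw(|z|)&\lesssim\|F\|_{A^p_\om}^p,\quad z\in\D.\label{growth}
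\end{align}
\end{lemma}

\begin{proof}
Applied to $h(w)=F(r\xi w)$, Lemma~\ref{LA} gives
$$
\int_0^r|F(t\xi)|^p\,dt\le\pi rM_p^p(r,F),\qquad
(1-|z|)|F(z)|^p\le4rM_p^p(r,F),
$$
the latter for $r\ge\frac{1+|z|}2$. Integrate both against $\om(r)\,dr$, and recall that $\|F\|_{A^p_\om}^p=2\int_0^1rM_p^p(r,F)\om(r)\,dr$. Fubini's theorem gives \eqref{radial}, and the doubling condition gives \eqref{growth}.
\end{proof}

Call a sequence \emph{null} if it is bounded in $D^p_\om$ and tends to zero uniformly on compact subsets of $\D$. A bounded operator $T_g:D^p_\om\to H^\infty$ or $I:D^p_\om\to D^1_0$ is compact if and only if the images of every null sequence tend to zero in norm. Indeed, by \eqref{growth}, Montel's theorem and Fatou's lemma, every bounded sequence has a subsequence $(f+f_n)$ with $f\in D^p_\om$ and $(f_n)$ null. Conversely, the images of a null sequence tend to zero pointwise, so they have no other cluster point in norm.

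The next lemma is the reduction to monomials.

\begin{lemma}\label{Lrot}
If $g\in T(D^p_\om,H^\infty)$ and $\whg(N)\ne0$ for some $N\ge1$, then $m_N\in T(D^p_\om,H^\infty)$. The same holds for $T_c(D^p_\om,H^\infty)$.
\end{lemma}

\begin{proof}
Write $f_\xi(z)=f(\xi z)$. For $z\in\D$ and $\xi\in\T$,
$$
T_g(f_{\overline\xi})(\xi z)=\int_0^zf(\zeta)g'(\xi\zeta)\xi\,d\zeta
=\sum_{n=1}^\infty\whg(n)T_{m_n}(f)(z)\,\xi^n.
$$
A Fourier coefficient is at most the supremum norm, so
$$
|\whg(N)|\,\|T_{m_N}(f)\|_{H^\infty}\le\sup_{\xi\in\T}\|T_g(f_\xi)\|_{H^\infty}.
$$
Rotations are isometries of $D^p_\om$, and a null sequence stays null when its terms are rotated by arbitrary angles. Both claims follow.
\end{proof}

Wherever $\vp$ or $\mu_k$ appears, $g$ is as in Theorem~\ref{T3}. Then $\vp$ is non-negative and concave on $[0,1]$, and $\vp(t)=\int_t^1g'(s)\,ds$.

\begin{lemma}\label{Lray}
Every $f\in\Hol$ satisfies
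\begin{equation}\label{up}
\|T_g(f)\|_{H^\infty}\le|f(0)|\vp(0)+\sup_{\xi\in\T}\int_0^1|f'(t\xi)|\vp(t)\,dt.
\end{equation}
If $f(0)=0$ and $f'\ge0$ on $[0,1)$, then
\begin{equation}\label{low}
\|T_g(f)\|_{H^\infty}\ge\int_0^1f'(t)\vp(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Since $|g'(s\xi)|\le g'(s)$, we have
$$
|T_g(f)(r\xi)|\le\int_0^r\left(|f(0)|+\int_0^s|f'(t\xi)|\,dt\right)g'(s)\,ds.
$$
Under the extra hypotheses this is an equality for $\xi=1$. Let $r\to1^-$ and use Fubini's theorem.
\end{proof}

It is convenient to measure tails from the boundary. Put $W(x)=\whw(1-x)$ for $0<x\le1$ and $W(x)=\whw(0)$ for $x>1$. Then $W$ is non-decreasing and $W(2x)\le CW(x)$. By iteration, there is $\beta=\beta(\om)>0$ such that
\begin{equation}\label{dbl}
W(\lambda x)\lesssim(1+\lambda)^\beta W(x),\quad\lambda,x>0.
\end{equation}
In particular, $W(x)\gtrsim x^\beta$ for $0<x\le1$. The last lemma of this section serves only to translate our conditions into series.

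\begin{lemma}\label{Lmom}
Let $t_k=\frac k{k+1}$. For $k\ge0$ and $t_k\le t\le t_{k+1}$,
$$
1-t\asymp\frac1{k+1},\qquad\vp(t)\asymp\mu_k,\qquad\whw(t)\asymp\om_k.
$$
\end{lemma}

\begin{proof}
The first relation is clear. It gives $1-t^n\asymp\min\{1,n(1-t)\}\asymp\frac n{n+k}$ for $n\ge1$, and hence the second. Finally, $\om_k\ge t_k^k\,\whw(t_k)\ge\whw(t)/e$, while Fubini's theorem and \eqref{dbl} yield
$$
\om_k\le e\int_0^1e^{-(k+1)(1-r)}\om(r)\,dr
=e\int_0^\infty e^{-\lambda}W\Big(\frac\lambda{k+1}\Big)\,d\lambda\lesssim\whw(t).\qedhere
$$
\end{proof}

\section{Test functions}

With $\beta$ as in \eqref{dbl}, let $\gamma=(\beta+2)/p$ and
$$
K_u(z)=\left(1+\frac{1-z}u\right)^{-\gamma},\quad 0<u\le1,\quad z\in\D.
$$
This function is positive on $[0,1)$ and at least $2^{-\gamma}$ on $[1-u,1)$. Since $\vp$ is concave and non-negative,
\begin{equation}\label{peak}
\int_0^1K_u(t)\vp(t)\,dt\gtrsim\int_{1-u}^1\vp(t)\,dt\ge\frac u2\,\vp(1-u).
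\end{equation}

\begin{lemma}\label{Ltest}
\begin{itemize}
\item[(i)] If $0<p<\infty$, then $\|K_u\|_{A^p_\om}^p\lesssim uW(u)$ for $0<u\le1$.
\item[(ii)] Let $1<p<\infty$, and let $h\ge0$ be a bounded measurable function vanishing outside $[\delta,1]$ for some $\delta>0$. Then
$$
F=\int_0^1h(u)K_u\,\frac{du}u\quad\text{satisfies}\quad
\|F\|_{A^p_\om}^p\lesssim\int_0^1h(u)^pW(u)\,du.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $d(z)=1-|z|+|\arg z|$, with $|\arg z|\le\pi$. Then $d(z)\le(1+\pi)|1-z|$. As $\operatorname{Re}(1-z)>0$, we get
\begin{equation}\label{ker}
|K_u(z)|\le\max\Big\{1,\frac{|1-z|}u\Big\}^{-\gamma}\lesssim\Big(1+\frac{d(z)}u\Big)^{-\gamma}.
\end{equation}
For measurable $\Phi\ge0$ and $a>0$, polar coordinates and Fubini's theorem give
\begin{equation}\label{push}
\begin{split}
\int_\D\Phi\Big(\frac{d(z)}a\Big)\om(|z|)\,dA(z)
&\le\int_0^1\om(r)\int_{1-r}^\infty\Phi\Big(\frac xa\Big)\,dx\,dr\\
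&=a\int_0^\infty\Phi(y)W(ay)\,dy.
\end{split}
\end{equation}
Take $a=u$ and $\Phi(y)=(1+y)^{-\beta-2}$. Then (i) follows from \eqref{ker} and \eqref{dbl}.

For (ii), use \eqref{ker} and substitute $u=d(z)/\lambda$ to obtain
$$
|F(z)|\lesssim\int_0^\infty h\Big(\frac{d(z)}\lambda\Big)\frac{d\lambda}{\lambda(1+\lambda)^\gamma}.
$$
By \eqref{push} and \eqref{dbl},
$$
\int_\D h\Big(\frac{d(z)}\lambda\Big)^p\om(|z|)\,dA(z)\lesssim\lambda(1+\lambda)^\beta\int_0^1h(u)^pW(u)\,du.
$$
Minkowski's integral inequality now gives (ii), because $\int_0^\infty\lambda^{\frac1p-1}(1+\lambda)^{-\frac2p}\,d\lambda$ converges.
\end{proof}

\section{Case $0<p\le1$}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
For $F\in A^p_\om$ and $\xi\in\T$, write
$$
|F(t\xi)|\vp(t)=Q(t)\Big(|F(t\xi)|^p(1-t)\whw(t)\Big)^{\frac1p-1}|F(t\xi)|^p\,\whw(t).
$$
Lemma~\ref{Lupper} then yields
$$
\int_R^1|F(t\xi)|\vp(t)\,dt\lesssim\|F\|_{A^p_\om}\sup_{R\le t<1}Q(t),\quad0\le R<1.
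$$
Insert this in \eqref{up}. Since $\vp(0)\asymp Q(0)$, the choice $R=0$ gives $\|T_g\|\lesssim\sup Q$. For a null sequence $(f_n)$ in the unit ball, the term at the origin and the integral over $[0,R]$ tend to zero. Hence $\limsup_n\|T_g(f_n)\|_{H^\infty}\lesssim\sup_{t\ge R}Q(t)$ for every $R$, and $T_g$ is compact if $Q(t)\to0$.

Conversely, let $f_u(z)=(uW(u))^{-\frac1p}\int_0^zK_u(\zeta)\,d\zeta$. By Lemma~\ref{Ltest}(i), \eqref{low} and \eqref{peak},
$$
\|f_u\|_{D^p_\om}\lesssim1,\qquad\|T_g(f_u)\|_{H^\infty}\gtrsim Q(1-u),\quad0<u\le1.
$$
Thus $\sup Q\lesssim\|T_g\|$. Moreover, \eqref{ker} and $W(u)\gtrsim u^\beta$ give $|f_u'(z)|\lesssim u^{1/p}|1-z|^{-\gamma}$. So $(f_{u_n})$ is null whenever $u_n\to0$, and compactness forces $Q(t)\to0$.

It remains to compare $Q$ with $S$. Let $q_k=(k+1)^{\frac1p-1}\mu_k\om_k^{-1/p}$, so that $Q\asymp q_k$ on $[t_k,t_{k+1}]$ by Lemma~\ref{Lmom}. Since $S$ is the Abel mean of $(q_k)$, we have $S\le\sup_kq_k$, and $S(r)\to0$ if $q_k\to0$. In the other direction, $\mu_j\ge\mu_k/2$ and $\om_j\le\om_k$ for $k\le j\le2k$. Therefore
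$$
S(t_k)\ge\frac1{k+1}\sum_{j=k}^{2k}q_jt_k^j\ge\frac{q_k}{2e^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $Q_0(t)=(1-t)^{2-\frac1p}\whw(t)^{-\frac1p}$. We show that the negations of the three statements imply one another cyclically, treating the compact case in parentheses.

Suppose that some non-constant symbol induces a bounded (compact) operator. By Lemma~\ref{Lrot}, so does some $m_N$ with $N\ge1$. For this symbol $\vp(t)=1-t^N\ge1-t$, so Theorem~\ref{T3}(i) shows that $Q_0$ is bounded (tends to zero).

Suppose next that $Q_0$ is bounded (tends to zero), and let $\e=\sup_{t\ge R}Q_0(t)$. Then
\begin{equation}\label{tail}
(1-t)^{2p-1}\le\e^p\,\whw(t),\quad R\le t<1.
\end{equation}
This forces $p>\frac12$, because $\whw(t)\to0$. Let $\|F\|_{A^p_\om}\le1$. By \eqref{growth} and \eqref{tail}, $|F(z)|\lesssim\e(1-|z|)^{-2}$ for $|z|\ge R$. Hence
\begin{align*}
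\int_{R\le|z|<1}|F|\,dA
&\lesssim\e^{1-p}\int_R^1rM_p^p(r,F)(1-r)^{2p-2}\,dr\\
&\lesssim\e\int_R^1rM_p^p(r,F)\om(r)\,dr\le\e.
\end{align*}
For the second step, note that the superlevel sets of the non-decreasing function $rM_p^p(r,F)$ are intervals ending at $1$, and that $\int_t^1(1-r)^{2p-2}\,dr\lesssim\e^p\whw(t)$ by \eqref{tail}. Apply the estimate to $F=f'$. The choice $R=0$ shows that $I:D^p_\om\to D^1_0$ is bounded. (Letting $R\to1^-$ shows that it maps null sequences to sequences tending to zero in norm.)

Suppose finally that $I:D^p_\om\to D^1_0$ is bounded (compact). The operator $T_{m_1}:D^1_0\to H^\infty$ is bounded, by \eqref{up} and by \eqref{radial} with $p=1$ and $\om\equiv1$. Composing the two, we see that the non-constant symbol $m_1$ induces a bounded (compact) operator on $D^p_\om$.
\end{proof}

\section{Case $1<p<\infty$}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
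Let $J(a,b)=\int_a^b\vp(t)^{p'}\whw(t)^{1-p'}\,dt$. H\"older's inequality and \eqref{radial} give
$$
\int_R^1|F(t\xi)|\vp(t)\,dt\lesssim\|F\|_{A^p_\om}J(R,1)^{\frac1{p'}},\quad0\le R<1,\quad\xi\in\T.
$$
With $F=1$ and the concavity of $\vp$, this also gives $\vp(0)\le2\int_0^1\vp(t)\,dt\lesssim J(0,1)^{1/p'}$. Thus $\|T_g\|^{p'}\lesssim J(0,1)$ by \eqref{up}. If $J(0,1)<\infty$, then $J(R,1)\to0$ as $R\to1^-$, and $T_g$ is compact by the argument of the previous section.

Conversely, fix $0<\delta<1$, and let $h(u)=(\vp(1-u)/W(u))^{p'-1}$ on $[\delta,1]$ and $h=0$ elsewhere. Then
$$
\int_0^1h(u)^pW(u)\,du=\int_0^1h(u)\vp(1-u)\,du=J(0,1-\delta)<\infty.
$$
Let $F$ be the function in Lemma~\ref{Ltest}(ii), and let $f$ be its primitive with $f(0)=0$. By \eqref{peak}, \eqref{low} and that lemma,
$$
J(0,1-\delta)\lesssim\int_0^1F(t)\vp(t)\,dt\le\|T_g(f)\|_{H^\infty}\lesssim\|T_g\|\,J(0,1-\delta)^{\frac1p}.
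$$
Letting $\delta\to0$ gives $J(0,1)\lesssim\|T_g\|^{p'}$. The series form follows from Lemma~\ref{Lmom}, since $t_{k+1}-t_k\asymp(k+1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If the integral converges, then $m_1$ induces a compact operator by Theorem~\ref{T3}(ii). If some non-constant symbol induces a bounded operator, then so does some $m_N$ with $N\ge1$, by Lemma~\ref{Lrot}. Since $1-t^N\ge1-t$, Theorem~\ref{T3}(ii) shows that the integral converges.
\end{proof}

\section{The double series in the case $p=1$}\label{S6}

Nothing above depends on this section, which compares Theorem~\ref{T3} with \cite[Theorem~3(ii)]{PRW22}. Let $p=1$, so that $q_k=\mu_k/\om_k$. Put $\nu_k=\int_0^1r^{k+1}\om(r)\whw(r)\,dr$. The weight $\om\whw$ has tail $\whw^2/2$, so $\nu_k\asymp\om_k^2$ by Lemma~\ref{Lmom}. For $0<r,s<1$, define
$$
E(r,s)=\whw(r)^2\sum_{m=0}^\infty\frac{1-s}{(m+1)^2}\left(\sum_{k=0}^m\frac{r^{k+2}}{\nu_k}\,s^{m-k}\mu_k\right)^2.
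$$
Let $\widetilde E(r,s)$ be the same expression with $s^{m-k}\mu_k$ replaced by the smaller quantity $s^{m+2}\sum_{n\ge1}\frac{n\whg(n)}{n+k}s^n$. The statement in \cite{PRW22} is that $\|T_g\|^2\asymp\sup\widetilde E$, and that compactness is equivalent to $\limsup_{r\to1^-}\limsup_{s\to1^-}E(r,s)=0$. The correct version uses $E$ and a supremum in $s$ in both places.

\begin{proposition}\label{P}
We have $\|T_g\|^2_{D^1_\om\to H^\infty}\asymp\sup_{r,s}E(r,s)$. Compactness is equivalent to $\lim_{r\to1^-}\sup_sE(r,s)=0$.
\end{proposition}

\begin{proof}
Let $\eta(r)=\sup_kq_kr^k\whw(r)/\om_k$. Since $r^k\whw(r)\le\om_k$ and $\whw(r)\to0$, we have $\eta\le\sup_kq_k$, and $\eta(r)\to0$ if $q_k\to0$. Further,
$$
E(r,s)\lesssim\eta(r)^2\sum_{m=0}^\infty\frac{1-s}{(m+1)^2}\min\Big\{m+1,\frac1{1-s}\Big\}^2\lesssim\eta(r)^2.
$$
Conversely, let $r=s=t_j$ with $j\ge1$, and keep only the terms with $j\le k\le2j\le m\le3j$. For these, $r^{k+2}s^{m-k}\ge e^{-5}$ and $\whw(r)\mu_k/\nu_k\gtrsim q_j$. Hence $E(t_j,t_j)\gtrsim q_j^2$. Since also $q_0\le2q_1$, both claims follow from Theorem~\ref{T3}(i) and Lemma~\ref{Lmom}.
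\end{proof}

Both changes are needed. For fixed $r$ the series $\sum_kr^k\mu_k/\nu_k$ converges, so $E(r,s)\to0$ as $s\to1^-$. The printed compactness condition therefore holds for every $g$. However, $T_{m_1}:D^1_0\to H^\infty$ is not compact, by Theorem~\ref{T1}.

For boundedness, take the weight $\om\in\DD$ with $\whw(r)=(\log\frac e{1-r})^{-2}$, so that $\om_k\asymp\log^{-2}(k+2)$. Let $g(z)=\sum_{n\ge1}\om_nz^n/n$, which belongs to $H^\infty$. Then $\mu_k\ge\frac12\sum_{n>k}\om_n/n\asymp1/\log(k+2)$. Thus $q_k\to\infty$ and $T_g$ is unbounded. On the other hand,
\begin{align*}
\sum_{n=1}^\infty\frac{\om_ns^n}{n+k}
&\le\frac1{k+1}\sum_{n=1}^k\om_n+\frac{\om_k}{(k+1)^{1/4}}\sum_{n>k}\frac{s^n}{n^{3/4}}\\
&\lesssim\om_k\Big(1+\big((k+1)(1-s)\big)^{-\frac14}\Big).
\end{align*}
Using $r^k\whw(r)/\nu_k\lesssim1/\om_k$ and summing over $k\le m$, we obtain
$$
\widetilde E(r,s)\lesssim(1-s)\sum_{m=0}^\infty s^{2m}\Big(1+\big((m+1)(1-s)\big)^{-\frac12}\Big)\lesssim1.
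$$
So $\sup\widetilde E<\infty$ although $T_g$ is unbounded.

The printed norm estimate does hold if $\om$ is also lower doubling, that is, if $W(x)\ge CW(x/K)$ on $(0,1]$ for some $C,K>1$. Indeed, let $A^2=\sup\widetilde E$. Then $A\lesssim\|T_g\|$, because $\widetilde E\le E$. The choice of terms in the proof of Proposition~\ref{P}, with $n\le2j$, gives $\frac1j\sum_{n\le2j}n\whg(n)\lesssim A\om_j$ for all $j\ge1$. Splitting $\mu_j$ at the indices $2^ij$ yields
$$
\mu_j\lesssim A\sum_{i=0}^\infty\om_{2^ij}\lesssim A\om_j,
$$
where the last step uses lower doubling and Lemma~\ref{Lmom}. Hence $\|T_g\|\asymp\sup_jq_j\lesssim A$.

\end{document}
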